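\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremold}{Theorem}
\renewcommand{\thetheoremold}{\Alph{theoremold}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\U}{\mathscr U_{\rm rad}}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\NN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmd}{\,\mathrm d}
\newcommand{\pc}{p_{\rm cat}}
\newcommand{\rs}{\rho_{\rm stray}}
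\newcommand{\rmol}{\rho_{\rm mol}}
\newcommand{\fin}{\hfill$\diamond$}

\title{Universality of radial pair potentials and the inverse Henderson problem at several state points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A solution of the inverse Henderson problem reproduces the pair correlation function of a target ensemble at one temperature and one density. Pair potentials are commonly considered too poor to reproduce the higher correlations and the pressure as well (representability), or to remain valid at other state points (transferability). We show that at finite resolution neither obstruction exists. Given any particle system with thermodynamic behaviour in dimension $d\geq2$, there is a single radial pair potential of finite range which reproduces its pressure and its orientationally averaged correlation functions, up to any given order and with any given accuracy in the weak sense, throughout a given compact region of the phase diagram. The potential does not depend on the state point and acts on one species of classical point particles. The target may have many-body forces, may arise by coarse-graining, or may be a quantum gas.

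We also show that structure and equation of state can be prescribed independently of each other. Finitely many structural data and pressures at finitely many state points can be matched exactly by one radial pair potential, under conditions which are necessary up to boundary cases.
\end{abstract}

\noindent{\small\textbf{AMS subject classifications.} 82B21, 82B80, 60G55, 52C25}

\section{Introduction}
\label{Sec:Intro}
Coarse-grained simulations replace the molecules of a material by beads, and these beads need effective interactions; see Noid~\cite{Noid13} for a survey. The most popular choice is a potential which depends only on the distance of two beads and is fitted to their radial distribution function. Finding it is the \emph{inverse Henderson problem}. By a theorem of Henderson~\cite{Hend74}, proved in the thermodynamic limit by Frommer, Hanke, and Jansen~\cite{FHJ19}, the density and the pair correlation function at a given temperature determine the potential.

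The mathematical theory of this problem is concerned with one state point at a time. Koralov~\cite{Kora07} established existence at small density. Kuna, Lebowitz, and Speer~\cite{KLS07} studied which data are realizable by point processes, and Zhang and Torquato~\cite{ZhTo20} conjectured that all realizable data come from pair potentials. Frommer and Hanke~\cite{FrHa22} characterized the solution as the minimizer of a strictly convex relative entropy functional. An inversion formula in terms of the correlation functions has been given by Frommer, Kuna, and Tsagkarogiannis~\cite{FKT26}.

In applications one wants much more. The model should also have the right triplet correlations and the right pressure, and it should remain accurate when temperature and density change. The failure of fitted potentials to do so is known as the problems of \emph{representability} and \emph{transferability}, cf.~Louis~\cite{Loui02} and Johnson, Head-Gordon, and Louis~\cite{JHL07}. It is usually attributed to the absence of many-body forces, as in the introduction of \cite{FrHa22}, and Henderson's theorem seems to confirm this, because one pair correlation function already uses up all the freedom. Algorithms such as the multistate Boltzmann inversion of Moore, Iacovella, and McCabe~\cite{MIM14} therefore look for a compromise between state points. A related question from materials design is which structures isotropic pair forces are able to produce at all, cf.~Torquato~\cite{Torq09}.

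The purpose of this paper is to determine what radial pair potentials can achieve when, as in every experiment or simulation, the data have finite resolution. The answer is that they can imitate every system. One radial potential of finite range reproduces the pressure and the correlation functions of a given target, to any order and with any accuracy, on a whole compact region of the phase diagram (Theorem~\ref{Thm:main}). There is no restriction to the gas phase and no uniqueness assumption. The target need not even be a physical system: any stable equation of state can be combined with any continuous family of realizable structures of the corresponding densities (Theorem~\ref{Thm:free}). Finitely many data at finitely many state points can be matched exactly (Theorem~\ref{Thm:exact}).

The proof stores information in the fine digits of the interparticle distances. We take finitely many snapshots of the target in a large cube and move their points slightly, so that every distance identifies the pair of points, and the snapshot, from which it comes. Narrow wells at these distances make the particles assemble into rigid copies of the snapshots. The depths of the wells encode the energy of a snapshot and their widths encode its entropy, which is why one potential serves for all temperatures. The copies nearly fill space and occur with the Boltzmann probabilities of the target. The resulting potentials have a huge number of wells, and we do not propose them for simulations. They show that any rigorous obstruction to representability or transferability must involve either a bound on the complexity of the potential or data of unlimited resolution.

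The closest results that we know of concern lattice spins. De las Cuevas and Cubitt~\cite{DeCu16} showed that certain simple spin models simulate all others, and Kohler and Cubitt~\cite{KoCu19} obtained translation invariant examples. These simulations concern finite systems and use auxiliary spins which are summed out. Israel~\cite{Isra75} used convexity to construct long-range interactions with prescribed properties at one temperature. Several ingredients of our construction have predecessors. A generic finite set is determined by its unlabelled distances (Boutin and Kemper~\cite{BoKe04}; see also \cite{GGTZ24,GTT19}), and Cohn and Kumar~\cite{CoKu09} used this to design radial potentials with a prescribed finite ground state. Murugan et al.~\cite{MZBL15} stored many structures in one mixture of many species. A narrow well inside a repulsive core is used in \cite{OpenAI26} to form four-particle clusters.

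Section~\ref{Sec:setting} fixes the notation. In Section~\ref{Sec:rigidity} we prove the geometric lemma on which the encoding rests. The potential is constructed in Section~\ref{Sec:construction}, and its Gibbs measures are analyzed in Section~\ref{Sec:Gibbs} by means of a variational inequality from \cite{FrHa22}. Sections~\ref{Sec:universal} and \ref{Sec:multistate} contain the main theorems.

\section{Pair potentials and observables}
\label{Sec:setting}
Let $d\geq2$ and $\Lambda_L=[0,L]^d$. We write $B(x,r)$ for open balls, and a \emph{motion} is an isometry of $\R^d$. A \emph{state point} is a pair $(\beta,\mu)$ of an inverse temperature and a chemical potential.

We denote by $\U$ the set of measurable radial potentials which equal $+\infty$ on some ball $B(0,r_0)$, are bounded outside of this core, and have finite range. They belong to the class of hard-core potentials considered in \cite{FrHa22}. For $u\in\U$ let $U_u(\gamma)$ be the sum of $u$ over the pairs of a finite configuration $\gamma$, and let $W_u(\gamma,\gamma')$ be the interaction energy of two configurations. The pressure
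\[
 p(\beta,\mu,u)=\lim_{L\to\infty}\frac1{\beta L^d}\log\sum_{N\geq0}\frac{e^{\beta\mu N}}{N!}\int_{\Lambda_L^N}e^{-\beta U_u(\boldsymbol x)}\rmd\boldsymbol x
\]
exists, and the translation invariant Gibbs measures form a nonempty convex set, cf.~Ruelle~\cite{Ruel69,Ruel70}. We call them $(\beta,\mu,u)$-Gibbs measures. They satisfy the Georgii--Nguyen--Zessin equations
\begin{equation}\label{eq:GNZ}
 \E\sum_{\boldsymbol x\in\gamma^n}^{\neq}g(\boldsymbol x,\gamma\setminus\boldsymbol x)
 =\int e^{\beta\mu n-\beta U_u(\boldsymbol x)}\,
 \E\bigl[e^{-\beta W_u(\boldsymbol x,\gamma)}g(\boldsymbol x,\gamma)\bigr]\rmd\boldsymbol x
\end{equation}
for all $n\geq1$ and measurable $g\geq0$, where the sum is over $n$-tuples of distinct particles. The case $n=1$ characterizes Gibbs measures~\cite{NgZe79}. We also use the following consequence of the Gibbs variational principle.

\begin{theoremold}[{\cite[Corollary~3.2]{FrHa22}}]
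\label{Thm:tangent}
Let $u,u'\in\U$ have the same core radius $r_0$, and let $\rho$ and $\rho^{(2)}$ be the density and the pair correlation function of a $(\beta,\mu,u)$-Gibbs measure. Then, for every $\mu'\in\R$,
\[
 p(\beta,\mu',u')-p(\beta,\mu,u)\,\geq\,(\mu'-\mu)\rho-\frac12\int_{|x|\geq r_0}(u'-u)(x)\,\rho^{(2)}(x)\rmd x .
\]
\end{theoremold}

An \emph{observable} of order $m\geq1$ and range $r$ is a continuous function $f:(\R^d)^m\to\R$ which is invariant under motions and vanishes when two of its arguments are at distance $r$ or more. For a finite configuration $\gamma$, and for a translation invariant point process $\P$ with factorial moment measures $\rho^{(m)}(\boldsymbol x)\rmd\boldsymbol x$, we set
\[
 A_f(\gamma)=\sum_{\boldsymbol x\in\gamma^m}^{\neq}f(\boldsymbol x),\qquad
 \langle f\rangle_\P=\int f(0,x_2,\dots,x_m)\,\rho^{(m)}(0,x_2,\dots,x_m)\rmd x_2\cdots\mathrm dx_m .
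\]
Thus $\langle f\rangle_\P$ is the mean of $A_f$ per unit volume, and we use this as the definition when the moment measures have no densities. For $m=1$ one obtains the density, for $m=2$ the radial distribution function tested against a continuous function, for $m=3$ the distribution of bond angles, and so on.

\section{Reconstruction of a set from its distances}
\label{Sec:rigidity}
We call a finite set $Y\subset\R^d$ \emph{generic} if its coordinates are algebraically independent over $\mathbb Q$. In a generic set different pairs have different distances, no distance is an integer, any $d+1$ points are affinely independent, and no $d+2$ points lie on a sphere.

The first step of the next proof is a known argument from unlabelled distance geometry, cf.~\cite{GGTZ24,GTT19}. We need a version in which distances may be used repeatedly, and whose constant does not depend on $Y$.

\begin{lemma}
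\label{Lem:rigid}
There is an integer $k_0>d+1$, depending only on $d$, with the following property. If $Y$ is generic, and if $Z\subset\R^d$ is a finite set of at least $k_0$ points all of whose distances occur in $Y$, then $Z$ is congruent to a subset of $Y$.
\end{lemma}

\begin{proof}
Associate with each pair in $Z$ the unique edge of the complete graph on $Y$ which has the same length. Call a subset of $Z$ \emph{scalene} if its distances are pairwise different.

\emph{Step 1: The pairs of a scalene set of $d+2$ points are mapped onto the edges of a complete graph.} The Cayley--Menger determinant of these points vanishes, so the squared lengths of the $\binom{d+2}2$ associated edges are algebraically dependent. Consider a minimal dependent subset of these edges. If a vertex $y$ had neighbours $y_1,\dots,y_j$ in it with $1\leq j\leq d$, then the vectors $y-y_i$ would be linearly independent. By the Jacobian criterion the numbers $|y-y_i|^2$ would then be algebraically independent over the field generated by the coordinates of $Y\setminus\{y\}$, contradicting minimality. So all degrees are at least $d+1$. The only such graph with at most $\binom{d+2}2$ edges is the complete graph on $d+2$ vertices.

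\emph{Step 2: A scalene set $T$ of at least $2d+1$ points is congruent to a subset of $Y$.} Every triple in $T$ is the intersection of two subsets of $d+2$ points. Its three edges are therefore the common edges of two complete graphs, and form a triangle. Hence the pairs which contain a given $z\in T$ are mapped to at least four pairwise adjacent edges. These have a common vertex $\lambda(z)$. The map $\lambda$ is injective, because the three edges of a triangle have no common vertex. So $\{z,z'\}$ is mapped to $\{\lambda(z),\lambda(z')\}$, and $\lambda$ preserves distances.

\emph{Step 3: The general case.} Let $k_1=(d+1)(4d^2+1)$. Colour the pairs of $Z$ by their lengths. If $k_0$ is large, then by the canonical Ramsey theorem~\cite{ErRa50} there are $k_1$ points of $Z$ which either form a scalene set, or can be ordered such that each is equidistant from all later ones. In the second case the points after the first two lie on two spheres with different centres, so that deleting the first two lowers the dimension of the affine hull. Repeating this gives $k_1\leq2d+1$, which is false. So there is a scalene set $T$ of $k_1$ points, and by Step~2 we may assume that $T\subset Y$.

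Let $z\in Z\setminus T$. Since a sphere contains at most $d+1$ points of $Y$, there is a subset $T_1\subset T$ of $n=4d^2+1$ points whose distances to $z$ are all different. Each of these distances equals at most one distance within $T_1$. This gives at most $n$ coincidences, each involving two or three points of $T_1$. A random subset of $2d$ points of $T_1$ contains on average at most $n(2d/n)^2<1$ of them. Hence $T'\cup\{z\}$ is scalene for some $T'\subset T_1$ with $2d$ points, and some motion maps $T'\cup\{z\}$ into $Y$. As the distances in $Y$ are all different, this motion fixes $T'$ pointwise, so it is the identity. Thus $z\in Y$.
\end{proof}

\section{A potential which assembles prescribed configurations}
\label{Sec:construction}
A \emph{catalogue} in $\Lambda_L$ is a finite family $(\gamma_\omega,c_\omega)_{\omega\in\Omega}$ of configurations $\gamma_\omega$ of $N_\omega\geq0$ points in $\Lambda_L$ and weights $c_\omega>0$. We fix a catalogue and an integer $\ell\geq2$, set
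\[
 s=(4k_0+2d+2)\ell,\qquad R=8s,
\]
and assume that $L\geq R$. The configurations will be held together by the sparse grids
\begin{equation}\label{eq:G}
 G_0=\ell\Z^d\cap[-2R,L+2R]^d,\qquad
 G_1=\bigl(\ell\Z^d+\tfrac\ell2e_1\bigr)\cap\Lambda_L,\qquad G=G_0\cup G_1 .
\end{equation}
Note that $\#G\leq C_d(L/\ell)^d$, and that the points of $G$ are at least $\ell/2$ apart. Unions such as $\gamma_\omega\cup G$ are counted with multiplicity.

Let $0<\eta<1/10$. Moving every point by less than $\eta$, we obtain from $G_0$ a set $F$, and from $\gamma_\omega\cup G_1$ a set $X_\omega$ for each $\omega\in\Omega$. We do this in such a way that these sets are disjoint and that their union $Y$ is generic. The points of $Y$ are called \emph{sites}. We add an index $0$ with $X_0=\emptyset$, and put $M_\omega=F\cup X_\omega$ for $\omega\in\Omega\cup\{0\}$. By the choice of $s$,
\begin{equation}\label{eq:dense}
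 \#\bigl(F\cap B(x,s-1)\bigr)>4k_0\qquad\text{for all }x\in[-2R-1,L+2R+1]^d .
\end{equation}
Each of the sets $F$, $X_\omega$, and $M_\omega$ is connected by steps of length less than $s$. For $X_\omega$ this is the purpose of $G_1$.

A \emph{bond} is a pair of sites $y,y'$ with $|y-y'|<R$ which lie in a common $M_\omega$. Its \emph{well} $I_{yy'}$ is a closed interval with centre $|y-y'|$ and positive half-width at most $\bar w$. The individual widths will be fixed later. Let $r_0$ be half the smallest distance in $Y$. We take $\bar w$ so small that the wells are disjoint and contained in $(r_0,R)\setminus\{s\}$. A family $(x_y)_{y\in M_\omega}$ of points in $\R^d$ is \emph{admissible} of type $\omega$ if $|x_y-x_{y'}|\in I_{yy'}$ for all bonds in $M_\omega$. Admissible families of type $0$ are called \emph{frames}.

\begin{lemma}
\label{Lem:approx}
There is a function $\eps(\bar w)$, tending to zero as $\bar w\to0$, such that the following holds for small $\bar w$.
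\begin{itemize}
\item[(a)] Let $Z$ be a set of at least $k_0$ points all of whose distances lie in wells. Then there are an injective labelling $\lambda:Z\to Y$ and a motion $g$ with $|z-g\lambda(z)|\leq\eps(\bar w)$ for $z\in Z$. For $z\neq z'$ the labels form a bond, and $|z-z'|\in I_{\lambda(z)\lambda(z')}$.
\item[(b)] For every admissible family there is a motion $g$ with $|x_y-gy|\leq\eps(\bar w)$ for all $y$.
\end{itemize}
\end{lemma}

\begin{proof}
Up to translations these sets and families are bounded, and so are their cardinalities. By compactness it therefore suffices to treat wells of width zero. Then (a) is Lemma~\ref{Lem:rigid}. In (b) all pairs in $M_\omega\cap B(y,4s)$ are bonds, so that on this set the family is given by a motion $g_y$. If $|y-y'|<s$, then $g_y$ and $g_{y'}$ agree on $d+1$ affinely independent sites by \eqref{eq:dense}. Hence all the $g_y$ coincide.
\end{proof}

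We decrease $\bar w$ so that $\eps(\bar w)<1/10$, and so that in an admissible family all pairs which are not bonds are more than $R$ apart. We shall decrease it finitely many more times, depending only on the sites. The label of a point in (a) is determined by its distances to any two other points, as the common site of the two bonds. In the same way the type and the indexing of an admissible family are determined by its set of points.

Consider now a configuration whose distances are at least $r_0$. Its \emph{clusters} are the connected components with respect to steps of length less than $2s$. A cluster which forms an admissible family is a \emph{molecule}, and the particles of all other clusters are called \emph{stray}. If $g$ is the motion which Lemma~\ref{Lem:approx}(b) provides for a molecule, then all points of $g\Lambda_L$ are at distance less than $s$ from the molecule. Therefore
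\begin{equation}\label{eq:disjoint}
 \text{the cubes $g\Lambda_L$ of different molecules are disjoint.}
\end{equation}

Next we define a potential which favours molecules. For $y\in F$ let $\NN(y)$ be the set of the other sites of $F$ in $B(y,s)$. For $y\in X_\omega$ let $\NN(y)$ be the set of the other sites of $M_\omega$ in $B(y,s)$. Put $q(y,y')=1/\#\NN(y)$ if $y'\in\NN(y)$, and $q(y,y')=0$ otherwise. Then $q\leq1/(4k_0)$ by \eqref{eq:dense}. Let $n_0$ be the largest number of $r_0$-separated points in a ball of radius $R_1=2s(\#Y+4)$. For $|x|\geq r_0$ we set
\[
 v(x)=\begin{cases}
 -q(y,y')-q(y',y)&\text{if }|x|\in I_{yy'},\\
 2n_0^2&\text{if $|x|<R$ and $|x|$ lies in no well},\\
 0&\text{if }|x|\geq R .
 \end{cases}
\]
A pair of particles to which the second line applies is called \emph{forbidden}.

\begin{lemma}
\label{Lem:energy}
If $\bar w$ is small enough, then every admissible family $\gamma$ satisfies $U_v(\gamma)=-\#\gamma$, and every finite $r_0$-separated configuration satisfies
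\begin{equation}\label{eq:energy}
 U_v(\gamma)+\#\gamma\,\geq\,c\,\#\{\text{stray particles of }\gamma\},\qquad c=\frac1{n_0\,\#Y}.
\end{equation}
\end{lemma}

\begin{proof}
The first claim holds because $\sum_{y'\in M_\omega}q(y,y')=1$ for every $y\in M_\omega$.

Call $x\in\gamma$ \emph{regular} if $B(x,2s)$ contains at least $k_0$ particles and no particle in $B(x,4s)$ belongs to a forbidden pair. Then Lemma~\ref{Lem:approx}(a) provides a labelling $\lambda_x$ of $\gamma\cap B(x,4s)$ and a motion $g_x$. We put $\lambda(x)=\lambda_x(x)$. If $x,x'$ are regular and $|x-x'|<2s$, then the two labelled sets share at least $k_0$ particles. The labellings thus agree on the intersection, and
\begin{equation}\label{eq:frames}
 |g_xy-g_{x'}y|\leq C_Y\,\eps(\bar w)\qquad\text{for all }y\in Y,
\end{equation}
with a constant which depends only on $Y$.

We distribute the negative energy as follows. If $v(x-x')<0$ and both particles are regular, we charge $q(\lambda(x),\lambda(x'))$ to $x$ and $q(\lambda(x'),\lambda(x))$ to $x'$. Otherwise we charge $|v(x-x')|$ to a particle of the pair which is not regular. There are three cases.
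\begin{itemize}
\item A particle at distance less than $4s$ from a forbidden pair is charged at most $n_0$. There are at most $2n_0$ such particles per forbidden pair, so the energy of these pairs pays for all their charges.
\item Any other particle which is not regular is charged at most $k_0/(2k_0)=1/2$.
\item A regular particle $x$ is charged at most $1$, because $\lambda_x$ is injective. Equality means that each site in $\NN(\lambda(x))$ is the label of a regular particle in $B(x,s)$. In this case we call $x$ \emph{saturated}. Otherwise the charge is at most $1-1/\#Y$.
\end{itemize}
It follows that $U_v(\gamma)+\#\gamma$ is at least $1/\#Y$ times the number of particles which are not saturated. To obtain \eqref{eq:energy} it remains to show that $x$ belongs to a molecule if all particles in $B(x,R_1)$ are saturated.

Let $Z$ be the set of particles which can be reached from such an $x$ in at most $\#Y$ steps of length less than $2s$. By \eqref{eq:frames},
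\begin{equation}\label{eq:close}
 |z-g_x\lambda(z)|\leq C_Y'\,\eps(\bar w)\qquad\text{for all }z\in Z .
\end{equation}
For small $\bar w$ the minimal distance $r_0$ thus forces $\lambda$ to be injective on $Z$. Hence $\#Z\leq\#Y$, and $Z$ is the entire cluster of $x$. By saturation, $y\in\lambda(Z)$ implies $\NN(y)\subset\lambda(Z)$. So $\lambda(Z)$ contains $F$, and it contains every $X_\omega$ which it meets. It cannot contain two different sets $X_\omega$ and $X_{\omega'}$ with $\omega,\omega'\in\Omega$: two of their sites stem from the same point of $G_1$, and the corresponding particles would be neighbours whose labels do not form a bond. Thus $\lambda(Z)=M_\omega$ for some $\omega\in\Omega\cup\{0\}$. By \eqref{eq:close}, two particles whose labels form a bond are less than $R$ apart. They are not a forbidden pair, so their distance lies in a well, and by \eqref{eq:close} again this is the well of that bond. Hence $Z$ is a molecule.
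\end{proof}

It remains to encode the weights $c_\omega$. For every site $y\in X_\omega$ we select $d$ sites $a_1,\dots,a_d\in F\cap B(y,s)$, its \emph{anchors}. Let $J_y>0$ be the modulus of the determinant of the unit vectors $(y-a_i)/|y-a_i|$. Choose numbers $\theta_y>0$ with
\[
 \prod_{y\in X_\omega}\frac{(2\theta_y)^d}{J_y}=c_\omega\qquad\text{for all }\omega\in\Omega .
\]
The bonds within $F$ receive the half-width $w_0$. Fix $y_0\in F$, and call $x_{y_0}$ the \emph{root} of an admissible family. Let $\sigma$ be the Lebesgue measure of the set of frames with root $0$, and define $w$ by
\[
 w^{d\,\#F}=\sigma .
\]
Then $w>0$, and $w\to0$ as $w_0\to0$. The bonds between a site $y$ and its anchors receive the half-width $\theta_yw$. All other bonds keep the half-width $\bar w$.

\begin{lemma}
\label{Lem:volume}
Let $\bar w$ be small and fixed, and let $w_0\to0$. The families $(x_y)_{y\in X_\omega}$ which complete a given frame to an admissible family of type $\omega\in\Omega$ form a set of measure $(1+o(1))\,c_\omega w^{d\,\#X_\omega}$, uniformly in the frame. Every admissible family is within $o(1)$ of a congruent copy of the corresponding $M_\omega$.
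\end{lemma}

\begin{proof}
Lemma~\ref{Lem:approx}(b) applies to frames with $w_0$ in place of $\bar w$. After a motion we may therefore assume that the frame is within $o(1)$ of $F$. By the same lemma every completion has $x_y\in B_y=B(y,C_Y''\eps(\bar w))$, where we may take $\eps(\bar w)>0$. For small $\bar w$ and $w_0$ the map $x\mapsto(|x-x_{a_i}|)_{i\leq d}$ is a diffeomorphism on $B_y$, whose image contains a fixed neighbourhood of $(|y-a_i|)_{i\leq d}$. So the $d$ anchor conditions single out a subset of $B_y$ which lies within $o(1)$ of $y$ and has the measure $(1+o(1))(2\theta_yw)^d/J_y$. On the product of these subsets the remaining conditions hold automatically, because their tolerance $\bar w$ is fixed.
\end{proof}

\section{Pressure and correlation functions of the model}
\label{Sec:Gibbs}
Given a catalogue, a state point, and a vector $E=(E_\omega)\in\R^\Omega$ of energies, we define
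\[
 \Xi=\sum_{\omega\in\Omega}c_\omega e^{\beta(\mu N_\omega-E_\omega)},\qquad
 \pi_\omega=\frac{c_\omega e^{\beta(\mu N_\omega-E_\omega)}}{\Xi},
\]
and, with $G$ of \eqref{eq:G},
\[
 \pc=\frac{\log\Xi}{\beta L^d},\qquad m_f=\frac1{L^d}\sum_{\omega\in\Omega}\pi_\omega A_f(\gamma_\omega\cup G).
\]

\begin{proposition}
\label{Prop:core}
Let $\K$ be a compact set of state points, let $\F$ be a finite set of observables, and let $0<p_-<p_+$. There is a constant $C$ with the following property. Suppose that $\ell\in\mathbb N$ and $L>0$ satisfy
\[
 \delta:=\ell^{-d}+\ell/L\,\leq\,1/C .
\]
Let a catalogue in $\Lambda_L$ and a compact set $\mathcal E\subset\R^\Omega$ be given such that $p_-\leq\pc\leq p_+$ on $\K\times\mathcal E$. Then there are $a,b\in\R$ and potentials $u_E\in\U$ such that, for all $(\beta,\mu)\in\K$, $E\in\mathcal E$, and $\mu'=\mu+a+b/\beta$,
\begin{equation}\label{eq:core}
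 |p(\beta,\mu',u_E)-\pc|\leq C\delta\qquad\text{and}\qquad
 |\langle f\rangle_\P-m_f|\leq C\delta\,(1+|m_f|)
\end{equation}
for every $f\in\F$ and every $(\beta,\mu',u_E)$-Gibbs measure $\P$. The potentials have a common core and range at most $C\ell$. Outside of the core they are smooth and depend affinely on $E$.
\end{proposition}

\begin{proof}
The constants $C$, and those implied by $O(\cdot)$, depend only on $d$, $\K$, $\F$, and $p_\pm$. Since $\delta$ is small, we have $L\geq R$, and $\ell/2$ exceeds the ranges of the observables. We use the construction of Section~\ref{Sec:construction}, with $\eta$ so small that
\begin{equation}\label{eq:eta}
 |A_f(M_\omega)-A_f(\gamma_\omega\cup G)|\leq1\qquad\text{for }\omega\in\Omega,\ f\in\F .
\end{equation}
After $\eta$ we choose $\bar w$, then $w_0$, and finally a large number $\kappa$. The terms $o(1)$ refer to $w_0\to0$ and are uniform in all later choices.

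For $\omega\in\Omega$ let $\chi_\omega$ be the indicator function of the well of one anchor bond of $X_\omega$. Let $\chi_0$ be that of one bond in $F$ of length less than $s$. We consider the potential with core radius $r_0$ and the chemical potential given by
\begin{equation}\label{eq:u}
 u=\kappa v+\sum_{\omega\in\Omega}E_\omega\chi_\omega+t\chi_0,\qquad
 \mu'=\mu-\kappa+\frac d\beta\log\frac1w .
\end{equation}
The auxiliary parameter $t$ ranges over $[0,t_0]$, where $t_0=p_-L^d/2$. The potential we are looking for is the one with $t=0$.

\emph{Step 1: One molecule.} By Lemma~\ref{Lem:energy} an admissible family $\gamma$ of type $\omega$ has the Boltzmann weight
\begin{equation}\label{eq:weight}
 e^{\beta\mu'\#\gamma-\beta U_u(\gamma)}=\bigl(e^{\beta\mu}w^{-d}\bigr)^{\#M_\omega}e^{-\beta(E_\omega+t)},
\end{equation}
with $E_0=0$. This does not depend on $\kappa$. By Lemma~\ref{Lem:volume} and the definition of $w$, the total weight of the admissible families with root in a given unit cube is
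\[
 \Theta=e^{\beta\mu\#F-\beta t}\Bigl(1+(1+o(1))\,e^{\beta\mu\#G_1}\,\Xi\Bigr).
\]
Since $\#G\leq C\delta L^d$ and $\delta$ is small, we obtain
\begin{equation}\label{eq:Theta}
 e^{\beta\mu\#G_1}\,\Xi\geq e^{\beta p_-L^d/2}\geq\frac1\delta,\qquad
 \frac{\log\Theta}{\beta L^d}=\pc-\frac t{L^d}+O(\delta)>0 .
\end{equation}

\emph{Step 2: The pressure.} We claim that, for all sufficiently large $\kappa$,
\begin{equation}\label{eq:pressure}
 p(\beta,\mu',u)=\pc-t/L^d+O(\delta).
\end{equation}
The set of frames with root $0$ is invariant under the orthogonal group, and each of them is within $o(1)$ of an orthogonal image of $F-y_0$. Averaging over the group shows that the frames with $|x_y-(y-y_0)|\leq1$ for all $y\in F$ make up at least the fraction $L^{-C}$ of this set. We place one molecule with such a frame in every cell of a cubic grid with spacing $L+6R$, letting the root vary in a unit cube. These molecules do not interact, and hence
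\[
 \beta\,p(\beta,\mu',u)\,\geq\,\frac{\log\Theta-C\log L}{(L+6R)^d}.
\]

For the upper bound we split a configuration in a large box $\Lambda$ into its molecules and its stray particles. The functions $\chi_\omega$ and $\chi_0$ act only within clusters. By \eqref{eq:energy} the Boltzmann weight of the configuration is therefore at most the product of the weights \eqref{eq:weight} of its molecules and of a factor
\[
 \zeta=e^{\beta\mu}w^{-d}e^{-\beta(c\kappa-C')}
\]
for each stray particle, where $C'$ does not depend on $\kappa$. By \eqref{eq:disjoint} there are at most $k_\Lambda=|\Lambda^+|/L^d$ molecules, $\Lambda^+$ being the $s$-neighbourhood of $\Lambda$. So the partition function is at most
\[
 e^{\zeta|\Lambda|}\sum_{k\leq k_\Lambda}\frac{(|\Lambda|\Theta)^k}{k!}\,\leq\,e^{\zeta|\Lambda|}\bigl(eL^d\Theta\bigr)^{k_\Lambda}.
\]
Since $\zeta\to0$ as $\kappa\to\infty$, the two bounds and \eqref{eq:Theta} give \eqref{eq:pressure}.

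\emph{Step 3: The molecules fill space.} Let $\P$ be a Gibbs measure for \eqref{eq:u} with $t=0$. Denote by $\rs$ the density of stray particles, by $\rho_\omega$ that of molecules of type $\omega$, and by $\rmol$ that of all molecules. We apply \eqref{eq:energy} to the particles in a large box and take expectations. Molecules have bounded diameter, so the boundary does not contribute in the limit, and
\[
 \rho+\frac12\int v\,\rho^{(2)}\,\geq\,c\,\rs .
\]
Now we compare $\kappa$ with $\kappa/2$ in \eqref{eq:u}. Theorem~\ref{Thm:tangent} and \eqref{eq:pressure} yield
\begin{equation}\label{eq:stray}
 \frac\kappa2\,c\,\rs\,\leq\,\frac\kappa2\Bigl(\rho+\frac12\int v\,\rho^{(2)}\Bigr)\,\leq\,C\delta .
\end{equation}
Thus $\rs\to0$ as $\kappa\to\infty$, uniformly in $\P$ and on $\K\times\mathcal E$. Comparing $t=0$ with $t=t_0$ in the same way, we get
\[
 -\frac{t_0}{L^d}+C\delta\,\geq\,-\frac{t_0}2\int\chi_0\,\rho^{(2)}\,\geq\,-t_0\,(\rmol+n_0\rs),
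\]
because each molecule contains exactly one pair in the well of $\chi_0$. On the other hand, $\rmol\leq L^{-d}$ by \eqref{eq:disjoint}. For large $\kappa$ we therefore have
\begin{equation}\label{eq:fill}
 L^d\rmol=1+O(\delta).
\end{equation}

\emph{Step 4: The distribution of the types.} Let $\boldsymbol x$ be an admissible family with frame $\boldsymbol x_F$. By \eqref{eq:dense}, every point within distance $R$ of $\boldsymbol x\setminus\boldsymbol x_F$ is at distance less than $2s$ from $\boldsymbol x_F$. Hence $\boldsymbol x$ is a cluster of $\boldsymbol x\cup\gamma$ if and only if $\operatorname{dist}(\boldsymbol x_F,\gamma)\geq2s$, and in this case $W_u(\boldsymbol x,\gamma)=W_u(\boldsymbol x_F,\gamma)$. By \eqref{eq:GNZ}, the density $\rho_\omega$ is thus the weight \eqref{eq:weight} times the integral of
\[
 \E\Bigl[\mathbf 1\{\operatorname{dist}(\boldsymbol x_F,\gamma)\geq2s\}\,e^{-\beta W_u(\boldsymbol x_F,\gamma)}\Bigr]
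\]
over the admissible families of type $\omega$ with root in a unit cube. This integrand depends only on the frame. Lemma~\ref{Lem:volume} therefore gives
\[
 \rho_\omega=(1+o(1))\,\rho_0\,e^{\beta\mu\#G_1}\,\Xi\,\pi_\omega\qquad\text{for }\omega\in\Omega .
\]
In view of \eqref{eq:Theta} and \eqref{eq:fill} it follows that
\begin{equation}\label{eq:types}
 \rho_0\leq C\delta L^{-d},\qquad\rho_\omega=(1+o(1))\,\vartheta\,\pi_\omega L^{-d},
\end{equation}
where $\vartheta=1+O(\delta)$ does not depend on $\omega$.

\emph{Step 5: Conclusion.} Every tuple which contributes to an observable $f\in\F$ lies within one cluster. By the hard core, the stray particles contribute at most a multiple of $\rs$ which does not depend on $\kappa$. By Lemma~\ref{Lem:volume} a molecule of type $\omega$ contributes $A_f(M_\omega)+o(1)$, and $|A_f(M_0)|\leq CL^d$. So \eqref{eq:eta}, \eqref{eq:stray}, and \eqref{eq:types} imply $\langle f\rangle_\P=\vartheta m_f+O(\delta)$ when $w_0$ is small and $\kappa$ is large. This proves \eqref{eq:core} with $a=-\kappa$ and $b=d\log(1/w)$.

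Finally, we mollify $v$ and the $\chi_\omega$ as functions of $|x|\geq r_0$. By Lemma~\ref{Lem:closed} in the appendix and the compactness of $\K\times\mathcal E$, the estimates \eqref{eq:core} persist with $2C$ in place of $C$ if the mollification is fine enough.
\end{proof}

\section{Representability and transferability}
\label{Sec:universal}
A \emph{target system} is a family of measures $\nu_L$ on the set of pairs $(\gamma,E)$, where $\gamma$ is a finite configuration in $\Lambda_L$ and $E\in\R$ is an energy. Its partition function, pressure, and correlations are
\[
 \Xi_L=\int e^{\beta(\mu\#\gamma-E)}\rmd\nu_L,\qquad
 p_L(\beta,\mu)=\frac{\log\Xi_L}{\beta L^d},\qquad
 \langle f\rangle_{L,\beta,\mu}=\frac1{L^d}\,\E_L\bigl[A_f(\gamma)\bigr],
\]
where $\E_L$ refers to the probability measure $\Xi_L^{-1}e^{\beta(\mu\#\gamma-E)}\nu_L$. We say that the target has \emph{thermodynamic behaviour} on an open set $\mathcal O$ of state points if $\Xi_L$ is finite on $\mathcal O$, and if on every compact subset of $\mathcal O$ and for all large $L$
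\begin{equation}\label{eq:target}
 0<p_-\leq p_L\leq p_+\qquad\text{and}\qquad
 \sup_{x\in\R^d}\E_L\bigl[\#(\gamma\cap B(x,1))^m\bigr]\leq C_m\quad\text{for all }m,
\end{equation}
with constants which do not depend on $L$.

\begin{remark}
By convexity, the first condition in \eqref{eq:target} holds whenever $p_L$ has a finite positive limit on $\mathcal O$. The second one follows from a Ruelle bound, and is automatic for particles with a hard core. The definition covers the following situations.
\begin{itemize}
\item[(i)] For classical particles with an arbitrary many-body energy $H$, the measure $\nu_L$ is the image of $\sum_N\frac1{N!}\rmd x_1\cdots\mathrm dx_N$ under $\gamma\mapsto(\gamma,H(\gamma))$.
\item[(ii)] For a molecular fluid with one bead per molecule, $\nu_L$ is the image of the atomistic phase space measure under the map which records the beads and the total energy.
\item[(iii)] For bosons or fermions with normalized eigenfunctions $\psi_{N,j}$ and eigenvalues $E_{N,j}$ in $\Lambda_L$, one takes $\nu_L=\sum_{N,j}|\psi_{N,j}(\boldsymbol x)|^2\rmd\boldsymbol x\otimes\delta_{E_{N,j}}$. Then $p_L$ is the quantum pressure, and $\E_L$ describes position measurements in the grand canonical state.\fin
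\end{itemize}
\end{remark}

\begin{theorem}
\label{Thm:main}
Consider a target system with thermodynamic behaviour on $\mathcal O$. Let $\K\subset\mathcal O$ be compact, let $\F$ be a finite set of observables of arbitrary orders, and let $\eps>0$. For every sufficiently large $L$ there are a potential $u\in\U$, smooth outside of its core, and numbers $a,b\in\R$ such that, for all $(\beta,\mu)\in\K$ and $\mu'=\mu+a+b/\beta$,
\[
 |p(\beta,\mu',u)-p_L(\beta,\mu)|\leq\eps\qquad\text{and}\qquad
 |\langle f\rangle_\P-\langle f\rangle_{L,\beta,\mu}|\leq\eps
\]
for every $f\in\F$ and every $(\beta,\mu',u)$-Gibbs measure $\P$.
\end{theorem}

\begin{proof}
Let $f\in\F$ have order $m$ and range $r<\ell/2$. Then
\[
 |A_f(\gamma\cup G)-A_f(\gamma)|\,\leq\,m\|f\|_\infty\sum_{y\in G}\bigl(1+\#(\gamma\cap B(y,r))\bigr)^{m-1}.
\]
By \eqref{eq:target} it follows that, uniformly on $\K$ and for large $L$,
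\begin{equation}\label{eq:aux}
 \bigl|L^{-d}\,\E_L[A_f(\gamma\cup G)]-\langle f\rangle_{L,\beta,\mu}\bigr|\leq C\ell^{-d},\qquad
 |\langle f\rangle_{L,\beta,\mu}|\leq C .
\end{equation}

We now fix $\ell$ and $L$ and discretize $\nu_L$. In the variables $(\beta,\beta\mu)$ the set $\K$ is covered by the interiors of finitely many closed rectangles contained in $\mathcal O$. By convexity, $(1+\#\gamma)^m\sup_\K e^{\beta(\mu\#\gamma-E)}$ is at most a constant times the sum of the Boltzmann factors at their corners, and is therefore $\nu_L$-integrable. Hence, up to errors which are arbitrarily small uniformly on $\K$, we may restrict the integrals that define $\Xi_L$ and $\E_L[A_f(\gamma\cup G)]$ to a set on which $\#\gamma$ and $|E|$ are bounded. This set has finite measure, and the integrands are uniformly continuous on it. Partition it into finitely many pieces of small diameter. For each piece of positive measure $c_\omega$ pick one of its elements $(\gamma_\omega,E_\omega)$. In this way we obtain a catalogue and an energy vector for which $p_-/2\leq\pc\leq2p_+$ and
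\[
 |\pc-p_L|\leq\ell^{-d},\qquad\bigl|m_f-L^{-d}\,\E_L[A_f(\gamma\cup G)]\bigr|\leq\ell^{-d}
\]
on $\K$. By Proposition~\ref{Prop:core} and \eqref{eq:aux}, both errors in the theorem are at most $C(\ell^{-d}+\ell/L)$, where $C$ depends neither on $\ell$ nor on $L$. It remains to take first $\ell$ and then $L$ large.
\end{proof}

The proof shows that a range of order $\eps^{-1/d}$ is sufficient. Letting $\eps\to0$ we obtain a statement about the entire phase diagram.

\begin{corollary}
For every target system with thermodynamic behaviour on $\mathcal O$ there are $u_k\in\U$ and $a_k,b_k\in\R$ with the following property. Let $(\beta,\mu)\in\mathcal O$, put $\mu_k=\mu+a_k+b_k/\beta$, and let $\P_k$ be any $(\beta,\mu_k,u_k)$-Gibbs measure. Then, for every observable $f$,
\[
 \lim_{k\to\infty}p(\beta,\mu_k,u_k)=\lim_{L\to\infty}p_L(\beta,\mu),\qquad
 \lim_{k\to\infty}\langle f\rangle_{\P_k}=\lim_{L\to\infty}\langle f\rangle_{L,\beta,\mu},
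\]
whenever the respective limit on the right exists.
\end{corollary}

\begin{proof}
For each order $m$ and integer range $r$ choose a countable uniformly dense set of observables. Add a nonnegative observable of order $m$ which equals one on all tuples of diameter at most $r$. Apply Theorem~\ref{Thm:main} with $\eps=1/k$, $L\geq k$, the first $k$ of all these observables, and an exhausting sequence of compact subsets of $\mathcal O$. A general $f$ is handled by uniform approximation, the error being controlled by the added observables.
\end{proof}

\begin{remark}
The shift $a+b/\beta$ of the chemical potential adds a constant to the energy per particle and a constant to the entropy per particle. It amounts to a choice of the zero of energy and of the unit of phase space volume. It has no effect on the pressure or the correlations as functions of temperature and density, and the density itself is one of the observables.\fin
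\end{remark}

\begin{remark}
The approximation is in the weak sense only. Below the distance $R$ the pair correlation function of our model is concentrated in the narrow wells. We claim neither pointwise closeness of the correlation functions nor a small relative entropy in the sense of \cite{FrHa22}. Exact agreement for all observables is impossible in general, because by Henderson's theorem the observables of orders one and two at a single state point already determine $u$.\fin
\end{remark}

\section{The inverse problem for several state points}
\label{Sec:multistate}
We now drop the assumption that the data come from one underlying system. Fix observables $f_1,\dots,f_n$. Let $\C\subset\R^{1+n}$ be the set of \emph{realizable} data, i.e., of the vectors
\[
 z(\P)=\bigl(\rho(\P),\langle f_1\rangle_\P,\dots,\langle f_n\rangle_\P\bigr),
\]
where $\P$ is a translation invariant point process with finite local moments and $\rho(\P)$ is its density. The set $\C$ is convex. It has interior points unless a nontrivial linear combination of $\#\gamma$ and the $A_{f_j}(\gamma)$ vanishes for all finite $\gamma$, as one sees by repeating $\gamma$ along a sparse, randomly shifted lattice.

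\begin{lemma}
\label{Lem:sample}
Let $z\in\C$ and $\eps>0$. If $\ell$ is large, and $L$ is large depending on $\ell$, then there is a configuration $\gamma$ in $\Lambda_L$ such that
\[
 \bigl|L^{-d}\bigl(\#\gamma,A_{f_1}(\gamma\cup G),\dots,A_{f_n}(\gamma\cup G)\bigr)-z\bigr|\leq\eps .
\]
\end{lemma}

\begin{proof}
Let $z=z(\P)$, and let $r$ be a common range of the observables. In each cell of the lattice $\frac\ell2\Z^d$ which is contained in $\Lambda_L$, consider the concentric cube of side $\ell/2-2r$. Fill these cubes with independent samples of $\P$. No contributing tuple meets two cubes, or a cube and $G$. The expected contribution of one cube to $A_{f_j}$ is $(\ell/2)^d(\langle f_j\rangle_\P+O(1/\ell))$, and likewise for the particle number. The contribution of $G$ is $O(L^d/\ell^d)$. The assertion now follows from the law of large numbers.
\end{proof}

In this section it is convenient to describe state points by $\xi=(\beta,h)$ with $h=\beta\mu$. For every particle system $\beta p$ is a convex function of $\xi$. The next theorem says that, at finite resolution, radial pair potentials are subject to essentially no other law.

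\begin{theorem}
\label{Thm:free}
Let $\psi$ be a positive, strictly convex $C^1$ function on an open convex set of state points, and let $\K$ be a compact subset of this set. Let $z:\K\to\C$ be continuous with first component $\partial_h\psi$. Then, for every $\eps>0$, there are $u\in\U$ and $a,b\in\R$ such that, for all $\xi=(\beta,\beta\mu)\in\K$ and $\mu'=\mu+a+b/\beta$,
\[
 |\beta\,p(\beta,\mu',u)-\psi(\xi)|\leq\eps\qquad\text{and}\qquad|z(\P)-z(\xi)|\leq\eps
\]
for every $(\beta,\mu',u)$-Gibbs measure $\P$.
\end{theorem}

\begin{proof}
Let $T_\omega(\beta,h)=\tau_\omega-e_\omega\beta+\partial_h\psi(\omega)\,h$ be the tangent plane of $\psi$ at $\omega\in\K$. Choose $\theta>0$ such that $z$ varies by less than $\eps/2$ over distances below $\theta$. By strict convexity and compactness, every sufficiently small $\alpha>0$ satisfies
\[
 T_\omega(\xi)\leq\psi(\xi)-4\alpha\qquad\text{for }\xi,\omega\in\K,\ |\xi-\omega|\geq\theta .
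\]
Fix such an $\alpha<\frac14\min\{\eps,\min_\K\psi\}$, and a finite set $\Omega\subset\K$ with $\max_{\omega\in\Omega}T_\omega\geq\psi-\alpha$ on $\K$. For $\omega\in\Omega$ let $\gamma_\omega$ approximate $z(\omega)$ as in Lemma~\ref{Lem:sample}, and put $c_\omega=\exp(\tau_\omega L^d)$ and $E_\omega=e_\omega L^d$. If the approximation is good enough, then
\[
 \bigl|L^{-d}\log\bigl(c_\omega e^{hN_\omega-\beta E_\omega}\bigr)-T_\omega(\xi)\bigr|\leq\alpha\qquad\text{on }\K .
\]
For large $L$ we thus have $|\beta\pc-\psi|\leq2\alpha$, and $\pi_\omega\leq\exp(-\alpha L^d)$ whenever $|\xi-\omega|\geq\theta$. The assertion follows from Proposition~\ref{Prop:core}, where we include the density in $\F$ and take $\ell$ and $L/\ell$ large.
\end{proof}

For finitely many state points the approximation can be turned into an identity. This solves the inverse Henderson problem with finitely many data at several state points, including constraints on the pressure and on higher correlations.

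\begin{theorem}
\label{Thm:exact}
For $i=1,\dots,k$ let $\beta_i>0$ and $p_i>0$, and let $z_i$ be an interior point of $\C$ with first component $\rho_i$. Assume that the pairs $(\beta_i,\rho_i)$ are distinct, and that
\begin{equation}\label{eq:stable}
 p_i<p_j\qquad\text{whenever }\beta_i=\beta_j\text{ and }\rho_i<\rho_j .
\end{equation}
Then there is a potential $u\in\U$, smooth outside of its core, and for each $i$ there are $\mu_i'\in\R$ and a rotation invariant $(\beta_i,\mu_i',u)$-Gibbs measure $\P_i$, such that
\[
 p(\beta_i,\mu_i',u)=p_i\qquad\text{and}\qquad z(\P_i)=z_i .
\]
\end{theorem}

\begin{proof}
We first find numbers $h_i$ and $e_i$ such that
\begin{equation}\label{eq:planes}
 \beta_jp_j-e_j(\beta_i-\beta_j)+\rho_j(h_i-h_j)\,<\,\beta_ip_i\qquad\text{for all }i\neq j .
\end{equation}
Note that all $\rho_i$ are positive. On each isotherm we order the data by density. By \eqref{eq:stable} we can choose increasing numbers $\tilde h_i$ such that the slope of $\beta p$ against $\tilde h$ between consecutive data lies strictly between their densities. Put $h_i=\tilde h_i-D\beta_i^2$ and $e_i=-2D\rho_i\beta_i$. Then the left-hand side of \eqref{eq:planes} equals
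\[
 \beta_jp_j+\rho_j(\tilde h_i-\tilde h_j)-D\rho_j(\beta_i-\beta_j)^2 .
\]
So \eqref{eq:planes} holds for $\beta_i=\beta_j$ by the choice of the slopes, and for $\beta_i\neq\beta_j$ if $D$ is large. Let $\K$ consist of the $k$ state points $(\beta_i,h_i/\beta_i)$.

Next choose a nondegenerate simplex with vertices $z_{i1},\dots,z_{i,n+2}\in\C$ and barycentre $z_i$. We take these simplices and a number $0<t_*<\frac12\min_ip_i$ so small that \eqref{eq:planes} holds with a margin greater than $2t_*\max_i\beta_i$ when $\rho_j$ is replaced by the first component of any vertex $z_{jl}$. Let $\gamma_{il}$ approximate $z_{il}$ as in Lemma~\ref{Lem:sample}, and let $N_{il}=\#\gamma_{il}$. We use the weights and energies
\[
 c_{il}=\exp\bigl(\beta_i(p_i+e_i)L^d-h_iN_{il}\bigr),\qquad
 E_{il}=(e_i-t_i)L^d-\frac1{\beta_i}\log\alpha_{il},
\]
with parameters $|t_i|\leq t_*$ and $\alpha_{il}\geq1/(2n+4)$, $\sum_l\alpha_{il}=1$. At the $i$th state point the entry $(i,l)$ contributes $\alpha_{il}\exp(\beta_i(p_i+t_i)L^d)$ to $\Xi$. By \eqref{eq:planes} the entries $(j,l)$ with $j\neq i$ contribute exponentially less.

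The affine map
\[
 (t,\alpha)\,\mapsto\,x=\Bigl(p_i+t_i,\ \sum_l\alpha_{il}z_{il}\Bigr)_{i=1}^k
\]
is a bijection from the parameter set onto a compact neighbourhood of $x_*=(p_i,z_i)_{i=1}^k$, which depends neither on $\ell$ nor on $L$. Let $V$ be a closed ball of radius $\eps>0$ about $x_*$ in this neighbourhood, and regard $E=E(x)$ as a continuous function of $x\in V$. Apply Proposition~\ref{Prop:core} with $\mathcal E=E(V)$, and let $\mu_i'$ be the shifted chemical potentials. Let $\Psi(x)$ be the set of the vectors
\[
 \bigl(p(\beta_i,\mu_i',u_{E(x)}),\ z(\P_i)\bigr)_{i=1}^k,
\]
where $\P_i$ runs through the $(\beta_i,\mu_i',u_{E(x)})$-Gibbs measures. This set is nonempty and convex, and $\Psi$ has a closed graph by Lemma~\ref{Lem:closed}. If the approximations in Lemma~\ref{Lem:sample} are good enough and $\ell$ and $L/\ell$ are large, then \eqref{eq:core} shows that $\Psi(x)$ lies within distance $\eps$ of $x$. Hence $x\mapsto x_*+x-\Psi(x)$ maps $V$ to subsets of $V$. By Kakutani's theorem this map has a fixed point $x$, which means that $x_*\in\Psi(x)$.

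Averaging the corresponding measures $\P_i$ over the orthogonal group preserves the Gibbs property and the values $z(\P_i)$. This concludes the proof.
\end{proof}

\begin{remark}
The assumptions of Theorem~\ref{Thm:exact} are necessary up to boundary cases. Indeed, the pressure of a potential in $\U$ is positive, the data of its Gibbs measures belong to $\C$, and Theorem~\ref{Thm:tangent} implies \eqref{eq:stable} with $\leq$ in place of $<$. In particular, finitely many pair statistics impose no restriction on the pressure of a radial pair model, and no restriction other than realizability (up to its boundary) on its triplet correlations or its structure at other temperatures.\fin
\end{remark}

\appendix
\setcounter{section}{1}
\setcounter{equation}{0}
\setcounter{theorem}{0}
\section*{Appendix}
We have used the following standard continuity property. Compare \cite[Lemma~A.1]{FrHa22}, where only the chemical potential varies.

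\begin{lemma}
\label{Lem:closed}
Let $u_k,u\in\U$ have a common core and a common range. Assume that the $u_k$ are uniformly bounded outside of the core and converge to $u$ almost everywhere, and that $(\beta_k,\mu_k)$ converges to a state point $(\beta,\mu)$. Then $p(\beta_k,\mu_k,u_k)\to p(\beta,\mu,u)$. Moreover, every sequence of $(\beta_k,\mu_k,u_k)$-Gibbs measures $\P_k$ has a subsequence along which $\langle f\rangle_{\P_k}\to\langle f\rangle_\P$ for all observables $f$, where $\P$ is a $(\beta,\mu,u)$-Gibbs measure.
\end{lemma}

\begin{proof}
The interaction energy of one particle with a hard-core configuration is bounded from below, uniformly in $k$. By \eqref{eq:GNZ} there is thus a constant $C$ such that the correlation functions of all the Gibbs measures in question satisfy $\rho^{(m)}\leq C^m$. Since $\beta p$ depends only on $\beta\mu$ and $\beta u$, two applications of Theorem~\ref{Thm:tangent} give
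\[
 |\beta_kp(\beta_k,\mu_k,u_k)-\beta p(\beta,\mu,u)|
 \,\leq\,C\,|\beta_k\mu_k-\beta\mu|+C^2\int_{|x|\geq r_0}|\beta_ku_k-\beta u|\rmd x\,\to\,0 .
\]
In a bounded window the number of particles is bounded, and the local probability densities of $\P_k$ are dominated by the correlation functions. Along a subsequence these densities converge weak$^*$ in $L^\infty$ for every window. The limits define a translation invariant point process $\P$ with the same hard core, and $\langle f\rangle_{\P_k}\to\langle f\rangle_\P$. The factors $\exp(\beta_k\mu_k-\beta_kW_{u_k}(x,\gamma))$ are local and converge boundedly almost everywhere. So \eqref{eq:GNZ} with $n=1$ and bounded local $g$ passes to the limit, and $\P$ is a $(\beta,\mu,u)$-Gibbs measure.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BoKe04}
{\sc Boutin, M., Kemper, G.}: On reconstructing $n$-point configurations from the distribution of distances or areas. Adv. Appl. Math.~{\bf 32}, 709--735 (2004)
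\bibitem{CoKu09}
{\sc Cohn, H., Kumar, A.}: Algorithmic design of self-assembling structures. Proc. Natl. Acad. Sci. USA~{\bf 106}, 9570--9575 (2009)
\bibitem{DeCu16}
{\sc De las Cuevas, G., Cubitt, T.S.}: Simple universal models capture all classical spin physics. Science~{\bf 351}, 1180--1183 (2016)
\bibitem{ErRa50}
{\sc Erd\H{o}s, P., Rado, R.}: A combinatorial theorem. J. London Math. Soc.~{\bf 25}, 249--255 (1950)
\bibitem{FrHa22}
{\sc Frommer, F., Hanke, M.}: A variational framework for the inverse Henderson problem of statistical mechanics. arXiv:2204.09293 (2022)
\bibitem{FHJ19}
{\sc Frommer, F., Hanke, M., Jansen, S.}: A note on the uniqueness result for the inverse Henderson problem. J. Math. Phys.~{\bf 60}, 093303 (2019)
\bibitem{FKT26}
{\sc Frommer, F., Kuna, T., Tsagkarogiannis, D.}: An inversion formula for the 2-body interaction given the correlation functions. arXiv:2604.14681 (2026)
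\bibitem{GGTZ24}
{\sc Gkioulekas, I., Gortler, S.J., Theran, L., Zickler, T.}: Trilateration using unlabeled path or loop lengths. Discrete Comput. Geom.~{\bf 71}, 399--441 (2024)
\bibitem{GTT19}
{\sc Gortler, S.J., Theran, L., Thurston, D.P.}: Generic unlabeled global rigidity. Forum Math. Sigma~{\bf 7}, e21 (2019)
\bibitem{Hend74}
{\sc Henderson, R.L.}: A uniqueness theorem for fluid pair correlation functions. Phys. Lett. A~{\bf 49}, 197--198 (1974)
\bibitem{Isra75}
{\sc Israel, R.B.}: Existence of phase transitions for long-range interactions. Comm. Math. Phys.~{\bf 43}, 59--68 (1975)
\bibitem{JHL07}
{\sc Johnson, M.E., Head-Gordon, T., Louis, A.A.}: Representability problems for coarse-grained water potentials. J. Chem. Phys.~{\bf 126}, 144509 (2007)
\bibitem{KoCu19}
{\sc Kohler, T., Cubitt, T.}: Translationally invariant universal classical Hamiltonians. J. Stat. Phys.~{\bf 176}, 228--261 (2019)
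\bibitem{Kora07}
{\sc Koralov, L.}: An inverse problem for Gibbs fields with hard core potential. J. Math. Phys.~{\bf 48}, 053301 (2007)
\bibitem{KLS07}
{\sc Kuna, T., Lebowitz, J.L., Speer, E.R.}: Realizability of point processes. J. Stat. Phys.~{\bf 129}, 417--439 (2007)
\bibitem{Loui02}
{\sc Louis, A.A.}: Beware of density dependent pair potentials. J. Phys.: Condens. Matter~{\bf 14}, 9187--9206 (2002)
\bibitem{MIM14}
{\sc Moore, T.C., Iacovella, C.R., McCabe, C.}: Derivation of coarse-grained potentials via multistate iterative Boltzmann inversion. J. Chem. Phys.~{\bf 140}, 224104 (2014)
\bibitem{MZBL15}
{\sc Murugan, A., Zeravcic, Z., Brenner, M.P., Leibler, S.}: Multifarious assembly mixtures: Systems allowing retrieval of diverse stored structures. Proc. Natl. Acad. Sci. USA~{\bf 112}, 54--59 (2015)
\bibitem{NgZe79}
{\sc Nguyen, X.X., Zessin, H.}: Integral and differential characterizations of the Gibbs process. Math. Nachr.~{\bf 88}, 105--115 (1979)
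\bibitem{Noid13}
{\sc Noid, W.G.}: Perspective: Coarse-grained models for biomolecular systems. J. Chem. Phys.~{\bf 139}, 090901 (2013)
\bibitem{OpenAI26}
{\sc OpenAI}: A continuum temperature singularity for a radial pair potential. Preprint, \texttt{github.com/openai/math} (2026)
\bibitem{Ruel69}
{\sc Ruelle, D.}: Statistical Mechanics: Rigorous Results. W.A.~Benjamin, New York (1969)
\bibitem{Ruel70}
{\sc Ruelle, D.}: Superstable interactions in classical statistical mechanics. Comm. Math. Phys.~{\bf 18}, 127--159 (1970)
\bibitem{Torq09}
{\sc Torquato, S.}: Inverse optimization techniques for targeted self-assembly. Soft Matter~{\bf 5}, 1157--1173 (2009)
\bibitem{ZhTo20}
{\sc Zhang, G., Torquato, S.}: Realizable hyperuniform and nonhyperuniform particle configurations with targeted spectral functions via effective pair interactions. Phys. Rev. E~{\bf 101}, 032124 (2020)
\end{thebibliography}
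\end{document}
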